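\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eind}{\stackrel{d}{=}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{cond}[theorem]{Condition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Sharp Conditions for Multivariate Functional Limit Theorems in Weak and Strong $M_1$ Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

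\begin{abstract}
We characterize, in terms of the tail process, when the partial sums of a weakly dependent regularly varying sequence of random vectors converge in the weak and in the strong $M_1$ topology. For tail index $\alpha\in[1,2)$ we do not assume that small values are negligible. We deduce this from a $p$th moment bound on the number of exceedances and a strong mixing rate $n^{-\gamma}$, where $p>\alpha$ and $\gamma(1-1/p)>\alpha-1$. For all other exponents the theorem is false. We also give a necessary and sufficient condition for functional convergence that applies to every strongly mixing stationary sequence. It shows that, for nonnegative vectors and under an optimal mixing rate, the ordinary stable limit theorem already implies the functional one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Limit theory for sums of heavy-tailed observations rests on the idea that a few large terms determine the sum. For tail indices below one this follows from a first moment estimate. For indices between one and two, the range most often met in finance and insurance, the small terms have to cancel, and under dependence their cancellation is usually assumed rather than proved.

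Let $(X_n)$ be a strictly stationary sequence in $\RR^d$ and put $S_n=X_1+\dots+X_n$. Given $a_n>0$ and $b_n\in\RR^d$, consider
\begin{equation}\label{e:Vn}
 V_n(t)=\frac{S_{\floor{nt}}-\floor{nt}\,b_n}{a_n},\qquad t\ge0 .
\end{equation}
Convergence of $V_n(1)$ to an $\alpha$--stable law was obtained with point processes by Davis~\cite{Da83}, Davis and Hsing~\cite{DH95} and Davis and Mikosch~\cite{DM98}, who assume for $\alpha\ge1$ that small values are negligible. Other approaches to $V_n(1)$ are due to Jakubowski~\cite{Ja93}, Bartkiewicz et al.~\cite{BJMW}, Mikosch and Wintenberger~\cite{MW14} and Matsui et al.~\cite{MMW}.

Our subject is the convergence of the whole process in $D([0,1],\RR^d)$. Tyran-Kami\'nska~\cite{Ty10} characterized convergence in the $J_1$ topology, which excludes clusters of extremes. Clusters are allowed in the $M_1$ theorems of Avram and Taqqu~\cite{AT92} and Basrak et al.~\cite{BKS}. Basrak and Krizmani\'c~\cite{BK} proved convergence of random vectors in the weak $M_1$ topology when no coordinate changes sign within a cluster. Basrak et al.~\cite{BPS} dropped the sign condition by passing to a larger path space, and Freitas et al.~\cite{FFMT} used such a space to decide when $M_1$ convergence holds for certain dynamical systems. For $\alpha\ge1$, the general theorems in \cite{BK,BKS,BPS,Ty10} all assume a maximal form of the small values condition. The standard way of checking it, from \cite{Ty10}, needs $\rho$--mixing with $\sum_j\rho(2^j)<\infty$. In \cite{BK} it remains a hypothesis even for stochastic recurrence equations.

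Our main result, Theorem~\ref{t:main}, improves the theorem of \cite{BK} in three ways. It shows that the sign condition is necessary as well as sufficient. It gives the corresponding necessary and sufficient condition for the strong $M_1$ topology. Most importantly, it replaces the small values condition by the requirement that the number of exceedances of $a_n$ among $\|X_1\|,\dots,\|X_n\|$ be bounded in $L^p$ and that the strong mixing coefficients be $O(n^{-\gamma})$, where
\begin{equation}\label{e:range}
 p>\alpha\qquad\text{and}\qquad \gamma\,(1-1/p)>\alpha-1 .
\end{equation}
Theorem~\ref{t:sharp} shows that \eqref{e:range} is the exact range. It also shows that the small values condition cannot simply be deleted, for any $\alpha\in[1,2)$, even for positive sequences that mix arbitrarily fast.

The tail process and the mixing rate therefore do not decide whether $V_n$ converges. Theorem~\ref{t:crit} gives a criterion that does, for every strongly mixing sequence and without regular variation, anticlustering or a small values condition. The process converges exactly when $V_n(1)$ converges and the path rarely oscillates within a single mixing window. For nonnegative vectors the second requirement is automatic under a mixing rate which we show to be optimal. The closest results we know of are those of Samur~\cite{Sa87} for $\varphi$--mixing arrays in the $J_1$ topology, and of Louhichi and Rio~\cite{LR11}, who derive $M_1$ convergence from finite-dimensional convergence for associated variables. A general description of $M_1$ tightness through stopping times was recently given by Szymanski and Wunderlich~\cite{SW26}.

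\section{Assumptions}

Throughout, $(X_n)_{n\in\ZZ}$ is strictly stationary, $\|\cdot\|$ is the maximum norm on $\RR^d$, and $\|\cdot\|_q$ is the norm in $L^q$. The letter $C$ denotes constants that may change from line to line.

\subsection{Regular variation}

By Basrak and Segers~\cite{BS09}, $(X_n)$ is \emph{jointly regularly varying} with index $\alpha$ if and only if there is a \emph{tail process} $Y=(Y_i)_{i\in\ZZ}$, with $\Pr(\|Y_0\|>y)=y^{-\alpha}$ for $y\ge1$, such that the finite-dimensional laws of $(X_i/x)_i$ given $\|X_0\|>x$ converge to those of $Y$ as $x\to\infty$. The variable $\|Y_0\|$ is independent of $Y/\|Y_0\|$. Stationarity gives the time change formula
\begin{equation}\label{e:tc}
 \E\big[F(Y)1_{\{\|Y_{-k}\|>1\}}\big]=\E\big[F((Y_{i+k})_i)1_{\{\|Y_k\|>1\}}\big]
\end{equation}
for $k\in\ZZ$ and measurable $F\ge0$. For regularly varying sequences we take $(a_n)$ nondecreasing and
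\begin{equation}\label{e:ab}
 n\Pr(\|X_1\|>a_n)\to1,\qquad b_n=\big(\E X_1^j1_{\{|X_1^j|\le a_n\}}\big)_{j=1,\dots,d}.
\end{equation}
Then $(a_n)$ is regularly varying with index $1/\alpha$, and $b_n/a_n\to0$.

\subsection{Point processes and dependence conditions}

Let $\EE=[-\infty,\infty]^d\setminus\{0\}$, $\EE_u=\{x\in\EE:\|x\|>u\}$ and $N_n=\sum_{i=1}^n\delta_{(i/n,\,X_i/a_n)}$. The first two conditions below are those of \cite{BK}.

\begin{cond}\label{c:dep}
There are integers $r_n\to\infty$, $r_n=o(n)$, such that for all $u>0$
\begin{equation}\label{e:AC}
 \lim_{m\to\infty}\limsup_{n\to\infty}\Pr\Big(\max_{m\le|i|\le r_n}\|X_i\|>ua_n\ \Big|\ \|X_0\|>ua_n\Big)=0,
\end{equation}
and for all continuous $f\ge0$ with compact support in $[0,1]\times\EE$
\begin{equation}\label{e:Aprime}
 \E e^{-\sum_{i=1}^nf(i/n,\,X_i/a_n)}-\prod_{k=1}^{\floor{n/r_n}}\E e^{-\sum_{i=1}^{r_n}f(kr_n/n,\,X_i/a_n)}\to0 .
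\end{equation}
\end{cond}

\begin{cond}[small values]\label{c:small}
For all $\eps>0$ and $j=1,\dots,d$,
\[
 \lim_{u\downarrow0}\limsup_{n\to\infty}\Pr\Big(\max_{k\le n}\Big|\sum_{i=1}^k\big(X_i^j1_{\{|X_i^j|\le ua_n\}}-\E X_i^j1_{\{|X_i^j|\le ua_n\}}\big)\Big|>\eps a_n\Big)=0 .
\]
\end{cond}

Under \eqref{e:AC}, $Y_i\to0$ a.s.\ as $|i|\to\infty$, and $\theta=\Pr(\sup_{i\le-1}\|Y_i\|\le1)$ is positive \cite{BS09}. Let $Z=(Z_j)_j$ have the law of $Y$ conditioned on $\sup_{i\le-1}\|Y_i\|\le1$. We say that $Y$ satisfies
\begin{itemize}
\item the \emph{sign condition} if a.s.\ $Y_k^jY_l^j\ge0$ for all $k,l\in\ZZ$ and $j\le d$;
\item the \emph{ray condition} if a.s.\ every $Y_k$ is a nonnegative multiple of $Y_0$.
\end{itemize}
We shall use the following two results of \cite{BK}.

\begin{theorem}[Basrak and Krizmani\'c]\label{t:BK}
Let $(X_n)$ be jointly regularly varying with index $\alpha\in(0,2)$ and satisfy Condition~\ref{c:dep}.
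\begin{itemize}
\item[(a)] For each $u>0$, the restriction of $N_n$ to $[0,1]\times\EE_u$ converges in distribution to the restriction $N^{(u)}$ of $\sum_i\sum_j\delta_{(T_i,\,uZ_{ij})}$. Here the $T_i$ form a Poisson process on $[0,1]$ of intensity $\theta u^{-\alpha}$, and the $(Z_{ij})_j$ are i.i.d.\ copies of $Z$, independent of the $T_i$.
\item[(b)] If the sign condition holds, and either $\alpha<1$ or Condition~\ref{c:small} holds, then $V_n$ converges in distribution in the weak $M_1$ topology to an $\alpha$--stable L\'evy process.
\end{itemize}
\end{theorem}

We write the strong mixing coefficients as
\[
 \kappa(n)=\sup|\Pr(A\cap B)-\Pr(A)\Pr(B)|,
\]
the supremum being over $A\in\sigma(X_i:i\le0)$ and $B\in\sigma(X_i:i\ge n)$. If $\kappa(n)\to0$, then \eqref{e:Aprime} holds for a suitable $(r_n)$; see \cite{Kr10}. Our replacement for Condition~\ref{c:small} concerns the number of exceedances
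\[
 Q_n=\#\{1\le i\le n:\|X_i\|>a_n\}.
\]

\begin{cond}\label{c:M}
For some $p$ and $\gamma$ satisfying \eqref{e:range},
\begin{equation}\label{e:M}
 \sup_n\E Q_n^p<\infty\qquad\text{and}\qquad\kappa(n)=O(n^{-\gamma}).
\end{equation}
\end{cond}

\section{Functional limit theorems}

We first recall how convergence is expressed through oscillations. We then estimate the small values and prove the main theorem. The last subsection treats general strongly mixing sequences.

\subsection{The weak and strong $M_1$ topologies}

The weak $M_1$ topology $WM_1$ on $D([0,1],\RR^d)$ is the product of the $M_1$ topologies of the coordinates. For the strong topology $SM_1$ and for $J_1$ we refer to Whitt~\cite{Wh02}. For $x,z\in\RR^d$, let $[x,z]$ be the segment joining them and $[[x,z]]$ the product of the coordinate segments. To $WM_1$, $SM_1$ and $J_1$ we attach, in this order, the functions
\[
 H(x,y,z)=\operatorname{dist}(y,[[x,z]]),\qquad \operatorname{dist}(y,[x,z]),\qquad \|y-x\|\wedge\|z-y\| .
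\]
Each is translation invariant, changes by at most $2\eta$ when its arguments move by at most $\eta$, and satisfies $H\le\|y-x\|\le\|z-x\|+H$. For a path $v$ and an interval $I$ put
\[
 \omega(v;I)=\sup_{t_1\le t_2\le t_3\text{ in }I}H(v(t_1),v(t_2),v(t_3)),\qquad R(v;I)=\sup_{s,t\in I}\|v(t)-v(s)\|,
\]
and let $w(v,\delta)$ be the supremum of $\omega(v;I)$ over intervals $I\subset[0,1]$ of length at most $\delta$. Then
\begin{equation}\label{e:Rom}
 \omega(v;[s,t])\le R(v;[s,t])\le2\|v(t)-v(s)\|+2\,\omega(v;[s,t]).
\end{equation}

We use the following classical facts, which go back to Skorohod; see \cite[Sections 12.5 and 12.12]{Wh02} and \cite[Section 13]{Bi99}. If $V_n$ converges in distribution in one of the three topologies, then $V_n(1)$ converges in distribution and, with the corresponding $H$,
\begin{equation}\label{e:mod}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pr(w(V_n,\delta)>\eps)=0\qquad\text{for all }\eps>0 .
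\end{equation}
Moreover, $V_n$ converges to a L\'evy process $V$ if and only if the finite-dimensional laws converge to those of $V$, \eqref{e:mod} holds, the variables $R(V_n;[0,1])$ are tight, and
\begin{equation}\label{e:ends}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pr\big(R(V_n;[0,\delta])+R(V_n;[1-\delta,1])>\eps\big)=0\qquad\text{for all }\eps>0 .
\end{equation}

\subsection{Negligibility of small values}

For a bounded measurable $f\colon\RR^d\to\RR$ write
\[
 \Delta_n(f)=\max_{k\le n}\Big|\sum_{i=1}^k\big(f(X_i)-\E f(X_1)\big)\Big| .
\]
Suppose that $\alpha\in[1,2)$ and Condition~\ref{c:M} holds. We can then fix $q$ with
\[
 \alpha<q<p\wedge2,\qquad \lambda:=\gamma(1-1/p)/q>1-1/q .
\]
The next lemma says that exceedances of any level obey the $L^q$ bound of the independent case. Its proof uses a dyadic martingale decomposition in the spirit of McLeish~\cite{Mc75} and Peligrad and Utev~\cite{PU05}. The second inequality in \eqref{e:range} has the form of Rio's~\cite{Ri95} condition for the Marcinkiewicz--Zygmund law, although here the moment is taken of $Q_n$ rather than of $X_1$.

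\begin{lemma}\label{l:level}
There is a constant $C$ such that $\|\Delta_n(f)\|_q\le C(n/m)^{1/q}$ whenever $1\le m\le n$ and $|f(x)|\le1_{\{\|x\|>a_m\}}$ for all $x$. For $m=1$ it suffices that $|f|\le1$.
\end{lemma}

\begin{proof}
Let $B_j=\sum_{i=(j-1)m+1}^{jm}f(X_i)$, $\xi_j=B_j-\E B_j$ and $\mathcal F_j=\sigma(X_i:i\le jm)$. We have $|B_1|\le Q_m\le m$, or $|B_1|\le1$ if $m=1$. Hence $\|\xi_j\|_p\le C$ and
\[
 \|\xi_j\|_{pq}\le2\big(m^{pq-p}\,\E|B_1|^p\big)^{1/pq}\le Cm^{1-1/q}.
\]
By \cite[Lemma 2.1]{Mc75}, if $\xi$ is centered and $\kappa$ is the strong mixing coefficient between $\sigma(\xi)$ and $\mathcal G$, then $\|\E(\xi\mid\mathcal G)\|_q\le6\kappa^{1/q-1/s}\|\xi\|_s$ for $s\ge q$. With $s=pq$ we get, for $h\ge2$,
\[
 \|\E(\xi_j\mid\mathcal F_{j-h})\|_q\le C(hm)^{-\lambda}m^{1-1/q}\le Ch^{-\lambda}.
\]
For $h=0,1$ the left side is at most $C$, since $q<p$. Therefore $\xi_j=\sum_{r\ge0}D_{j,r}$ in $L^q$, where
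\[
 D_{j,r}=\E(\xi_j\mid\mathcal F_{j+1-2^r})-\E(\xi_j\mid\mathcal F_{j+1-2^{r+1}}),\qquad\|D_{j,r}\|_q\le C2^{-r\lambda}.
\]
For fixed $r$, the $D_{j,r}$ with $j$ in one residue class modulo $2^r$ are martingale differences. Let $J=\ceil{n/m}$, and let $J_c$ be the number of $j\le J$ in the class $c$. Apply the inequalities of Doob and of von Bahr and Esseen~\cite{BE65} to each class, and then H\"older's inequality. This gives
\[
 \Big\|\max_{k\le J}\Big|\sum_{j=1}^kD_{j,r}\Big|\Big\|_q\le C2^{-r\lambda}\sum_cJ_c^{1/q}\le C2^{-r(\lambda-1+1/q)}J^{1/q}.
\]
Summing over $r$ bounds the maximum over complete blocks by $CJ^{1/q}$ in $L^q$. An incomplete block contributes at most the maximum of $J$ copies of $\sum_{i\le m}(|f(X_i)|+\E|f(X_1)|)$. The $L^q$ norm of this maximum is also at most $CJ^{1/q}$.\qed
\end{proof}

\begin{lemma}\label{l:small}
Let $\|X_1\|$ have a regularly varying tail with index $\alpha\in(0,2)$, and let $(a_n)$ be as in \eqref{e:ab}. If $\alpha\ge1$, assume Condition~\ref{c:M} and take $q$ as above. If $\alpha<1$, put $q=1$. There is a constant $C$ such that, for $u\in(0,1/2)$ and any measurable functions with $|g_n(x)|\le\|x\|\wedge ua_n$,
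\[
 \limsup_{n\to\infty}a_n^{-1}\|\Delta_n(g_n)\|_q\le Cu^{1-\alpha/q}.
\]
In particular, Condition~\ref{c:small} holds.
\end{lemma}

\begin{proof}
If $\alpha<1$, bound the norm by $2n\E(\|X_1\|\wedge ua_n)$ and apply Karamata's theorem.

Let $\alpha\ge1$, and let $m_n=2^{j_n}$ be the least power of two with $a_{m_n}\ge ua_n$. The limit points of $m_n/n$ lie in $[u^\alpha,2u^\alpha]$, so $m_n\le n$ for large $n$. Partition $\RR^d$ into the sets
\[
 \Lambda_0=\{\|x\|\le a_2\},\qquad\Lambda_j=\{a_{2^j}<\|x\|\le a_{2^{j+1}}\}\quad(1\le j<j_n),
\]
and $\Lambda_{j_n}=\{\|x\|>a_{m_n}\}$. On $\Lambda_j$ we have $|g_n|\le a_{2^{j+1}}$. Lemma~\ref{l:level}, applied to $g_n1_{\Lambda_j}/a_{2^{j+1}}$ with $m=2^j$, yields
\[
 \|\Delta_n(g_n)\|_q\le C\sum_{j=0}^{j_n}a_{2^{j+1}}(n/2^j)^{1/q}.
\]
The ratio of consecutive terms does not depend on $n$ and tends to $2^{1/\alpha-1/q}>1$. The sum is therefore at most a constant times its last term. That term is $a_{2m_n}(n/m_n)^{1/q}\le Cu^{1-\alpha/q}a_n$ for large $n$.

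For the last assertion take $g_n(x)=x^j1_{\{|x^j|\le ua_n\}}$ and note that $q>\alpha$.\qed
\end{proof}

\subsection{Main theorem}

In this subsection $a_n$ and $b_n$ are as in \eqref{e:ab}.

\begin{theorem}\label{t:main}
Let $(X_n)$ be jointly regularly varying with index $\alpha\in(0,2)$ and satisfy Condition~\ref{c:dep}. If $\alpha\ge1$, let Condition~\ref{c:M} hold as well. Then:
\begin{itemize}
\item[(a)] $V_n$ converges in distribution in the weak $M_1$ topology if and only if the sign condition holds;
\item[(b)] $V_n$ converges in distribution in the strong $M_1$ topology if and only if the ray condition holds.
\end{itemize}
The limit is an $\alpha$--stable L\'evy process. The ``only if'' parts do not need Condition~\ref{c:M}, and (a) remains true with Condition~\ref{c:small} in its place.
\end{theorem}

The range of exponents cannot be enlarged, not even to its boundary.

\begin{theorem}\label{t:sharp}
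Let $\alpha\in[1,2)$, and let $p\ge1$ and $\gamma>0$ violate \eqref{e:range}. There is a stationary sequence of positive random variables which is jointly regularly varying with index $\alpha$, has $Y_i=0$ for $i\ne0$, and satisfies Condition~\ref{c:dep} and \eqref{e:M}, but for which $V_n(1)$ does not converge in distribution under any centering. If $p\le\alpha$, one can also arrange that $\kappa(n)=O(\eps_n)$ for any prescribed positive nonincreasing sequence $(\eps_n)$.
\end{theorem}

Theorem~\ref{t:sharp} is proved in Example~\ref{x:dust}.

\begin{remark}
Since $\E Q_n\to1$, the moment bound with $p=1$ always holds. This accounts for the absence of a hypothesis when $\alpha<1$. If $\gamma\ge\alpha$, any $p>\alpha$ will do. For $p=2$ it suffices that $\gamma>2(\alpha-1)$ and
\begin{equation}\label{e:pairs}
 \sup_n\sum_{j=1}^n\Pr\big(\|X_j\|>a_n\ \big|\ \|X_0\|>a_n\big)<\infty .
\end{equation}
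By Minkowski's inequality it is enough to sum up to $n/k$ for a fixed $k$. In particular, Davis' condition $D'$ from \cite{Da83} implies the moment bound with $p=2$.
\end{remark}

\begin{remark}
Lemma~\ref{l:small} uses only the marginal tail and Condition~\ref{c:M}. It therefore also verifies the small values hypotheses of \cite{BKS,BPS,DH95,DM98,Ty10}. Condition~\ref{c:M} is optimal as a condition on the exponents, but it is not necessary for an individual sequence. A necessary and sufficient condition is given in Theorem~\ref{t:crit}.
\end{remark}

\begin{proof}[Theorem~\ref{t:main}]
\emph{Necessity.} Suppose that, for some $c\in\RR^d$ with $\sum_j|c^j|=1$,
\begin{equation}\label{e:c}
 \Pr\big(\langle c,Y_k\rangle>0>\langle c,Y_l\rangle\text{ for some }k,l\big)>0 .
\end{equation}
If the sign condition fails, this holds for a coordinate vector $c$. If the ray condition fails, it holds for some rational $c$, because two nonzero vectors on different rays are strictly separated by a rational linear form. In the first case $w(\langle c,V_n\rangle,\delta)$ is bounded by the $WM_1$ modulus of $V_n$, and in the second by its $SM_1$ modulus. So it suffices to show that \eqref{e:mod} fails for $\langle c,V_n\rangle$.

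Let $A$ be the shift invariant set of sequences $(y_i)$ with $\langle c,y_k\rangle>1$ and $\langle c,y_l\rangle<-1$ for some $k,l$. Both of these terms have norm greater than one. Since $\|Y_0\|$ is unbounded and independent of $Y/\|Y_0\|$, \eqref{e:c} gives $\Pr(Y\in A)>0$. Almost surely there is a first index $-k\le0$ at which $\|Y_i\|$ exceeds one. By \eqref{e:tc},
\[
 \Pr\Big(Y\in A,\ \sup_{i<-k}\|Y_i\|\le1<\|Y_{-k}\|\Big)\le\Pr\Big(Y\in A,\ \sup_{i<0}\|Y_i\|\le1\Big)=\theta\Pr(Z\in A).
\]
Hence $\Pr(Z\in A)>0$. Thus, with some probability $\pi>0$, $N^{(1)}$ has two points $(T,y)$ and $(T,y')$ with $\langle c,y\rangle>1$ and $\langle c,y'\rangle<-1$.

The set of point measures having two points with such marks, at times less than $\delta$ apart, is open. Theorem~\ref{t:BK}(a) and $b_n/a_n\to0$ now show that, with probability at least $\pi-o(1)$, the path $\langle c,V_n\rangle$ has a jump above $1/2$ and a jump below $-1/2$ within time $\delta$. Say the upward jump, from $s_1$ to $s_2$, precedes the downward one, from $s_3$ to $s_4$; the other case is symmetric. If $s_3\ge s_2-1/4$ then $H(s_1,s_3,s_4)>1/4$, and otherwise $H(s_1,s_2,s_3)>1/4$. So
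\[
 \liminf_n\Pr\big(w(\langle c,V_n\rangle,2\delta)>1/4\big)\ge\pi\qquad\text{for every }\delta>0 .
\]

\emph{Sufficiency.} Part (a) follows from Lemma~\ref{l:small} and Theorem~\ref{t:BK}(b). The ray condition implies the sign condition, so in (b) it only remains to check \eqref{e:mod} for $SM_1$. Fix $u\in(0,1/2)$ and write
\[
 V_n(t)=V_n'(t)+V_n''(t)+\floor{nt}\beta_n .
\]
Here $V_n'$ is the partial sum process of $a_n^{-1}X_i1_{\{\|X_i\|>ua_n\}}$, $V_n''$ is the centered partial sum process of $a_n^{-1}X_i1_{\{\|X_i\|\le ua_n\}}$, and
\[
 \beta_n=a_n^{-1}\big(\E X_11_{\{\|X_1\|\le ua_n\}}-b_n\big),\qquad\|\beta_n\|\le\Pr(\|X_1\|>ua_n)\le C_u/n .
\]
It follows that
\begin{equation}\label{e:three}
 w(V_n,\delta)\le w(V_n',\delta)+2\sup_{t\le1}\|V_n''(t)\|+2C_u(\delta+1/n).
\end{equation}

By Skorohod's representation we may assume that the convergence to $N^{(u/2)}$ in Theorem~\ref{t:BK}(a) is almost sure. The limit has a.s.\ no mark of norm $u$. So the finitely many jumps of $V_n'$, with their times, converge to the points of $N^{(u/2)}$ with marks of norm greater than $u$. Let $\delta$ be smaller than all gaps between distinct $T_i$. Then, for large $n$, the jumps of $V_n'$ in any interval of length $\delta$ correspond to a single cluster, and their limits lie on one ray. A step function whose jumps lie on one ray has zero $SM_1$ oscillation. Hence $w(V_n',\delta)\to0$ for such $\delta$, and $V_n'$ satisfies \eqref{e:mod}.

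Now let $n\to\infty$, $\delta\downarrow0$ and $u\downarrow0$ in \eqref{e:three}, in this order, and apply Lemma~\ref{l:small} to the coordinates of $V_n''$.\qed
\end{proof}

\subsection{A criterion for strongly mixing sequences}

We now drop \eqref{e:ab} and all assumptions on the tails. We assume only that $\kappa(n)\to0$ and that $(a_n)$ is regularly varying with index $1/\alpha$ for some $\alpha\in(0,2]$. The vectors $b_n$ are arbitrary, and constants count as stable. Fix positive integers $\ell_n$ with
\begin{equation}\label{e:ell}
 \ell_n=o(n),\qquad\frac{n}{\ell_n}\,\kappa(\ell_n)\to0 .
\end{equation}
Such integers always exist. If $\kappa(n)$ decays geometrically, one can take $\ell_n$ of order $\log n$.

\begin{theorem}\label{t:crit}
For each of the topologies $WM_1$, $SM_1$ and $J_1$, the processes $V_n$ converge in distribution if and only if
\begin{itemize}
\item[(i)] $V_n(1)$ converges in distribution, and
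\item[(ii)] $\dfrac n{\ell_n}\Pr\big(\omega(V_n;[0,2\ell_n/n])>\eps\big)\to0$ for every $\eps>0$.
\end{itemize}
The limit is then an $\alpha$--stable L\'evy process.
\end{theorem}

\begin{corollary}\label{c:pos}
Let the coordinates of $X_1$ be nonnegative, and suppose that \eqref{e:ell} holds with $\ell_n\|b_n\|=o(a_n)$. Then $V_n$ converges in distribution in the weak $M_1$ topology if and only if $V_n(1)$ converges in distribution. When $a_n$ is of order $n^{1/\alpha}$, this equivalence holds provided that
\[
 \kappa(n)=\begin{cases}o(1),&0<\alpha<1,\\ o(1/\log n),&\alpha=1,\\ o(n^{1-\alpha}),&1<\alpha\le2 .\end{cases}
\]
\end{corollary}

\begin{remark}
No maximal inequality is assumed in Theorem~\ref{t:crit}, and (ii) involves only $X_1,\dots,X_{2\ell_n}$. Example~\ref{x:delay} shows that for $\alpha\in[1,2)$ the $o$ in Corollary~\ref{c:pos} cannot be replaced by $O$. For $\alpha=2$, the rate $o(1/n)$ is the one in the invariance principle of Merlev\`ede and Peligrad~\cite{MP00} for bounded variables.
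\end{remark}

We need two lemmas. Stability of the limit in the first goes back to Ibragimov~\cite{Ib62}, and the uniformity comes from Hyers'~\cite{Hy41} doubling argument for almost additive functions.

\begin{lemma}\label{l:fidi}
Suppose that $V_n(1)\dto\zeta$. Then $\zeta$ is $\alpha$--stable. Let $V$ be the L\'evy process with $V(1)\eind\zeta$, so that $V(t)\eind t^{1/\alpha}\zeta+\beta(t)$ for a continuous function $\beta$ with $\beta(0)=\beta(1)=0$. Then
\begin{equation}\label{e:beta}
 \max_{1\le k\le n}\big\|k(b_k-b_n)/a_n-\beta(k/n)\big\|\to0 .
\end{equation}
Moreover, $V_n(t_n)\dto V(t)$ whenever $t_n\to t$ in $[0,1]$, and the finite-dimensional laws of $V_n$ converge to those of $V$.
\end{lemma}

\begin{proof}
Put $c_k=kb_k$ and $c_0=0$. If $k_n/n\to s\ge0$, then
\begin{equation}\label{e:scal}
 (S_{k_n}-c_{k_n})/a_n\dto s^{1/\alpha}\zeta .
\end{equation}
For $s=0$ this uses the tightness of $(V_k(1))_k$ and the fact that $a_{k_n}/a_n\to0$. Choose $m_n\to\infty$ so slowly that $a_n^{-1}\sum_{i\le m_n}\|X_i\|\to0$ in probability. Deleting the last $m_n$ terms of each block and using $\kappa(m_n)\to0$, we see that normalized sums over finitely many consecutive blocks are asymptotically independent.

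Let also $l_n/n\to t\ge0$. Comparing the two resulting limits for $S_{k_n+l_n}$, we find that $(c_{k_n+l_n}-c_{k_n}-c_{l_n})/a_n$ converges to a vector $h$ with
\[
 s^{1/\alpha}\zeta+t^{1/\alpha}\zeta'\eind(s+t)^{1/\alpha}\zeta+h,
\]
where $\zeta'$ is an independent copy of $\zeta$. Hence $\zeta$ is $\alpha$--stable, and $h=\beta(s+t)-\beta(s)-\beta(t)$.

Define $g_n(k)=(c_k-kb_n)/a_n-\beta(k/n)$ for $0\le k\le n$. The preceding argument applies along any subsequence, so
\[
 \eta_n=\max_{k+l\le n}\|g_n(k+l)-g_n(k)-g_n(l)\|\to0 .
\]
Let $G_n=\max_k\|g_n(k)\|$. For $k\le n/2$ we have $2\|g_n(k)\|\le G_n+\eta_n$. For $k>n/2$ we have $\|g_n(k)\|\le\|g_n(n-k)\|+\eta_n$, because $g_n(n)=0$. Hence $G_n\le3\eta_n$, which is \eqref{e:beta}. The remaining claims follow from \eqref{e:beta}, \eqref{e:scal} and the asymptotic independence of blocks.\qed
\end{proof}

The second lemma adapts the inequality of Hoffmann-J{\o}rgensen~\cite{HJ74} to oscillations. Put
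\[
 e_n(x)=\Big(\frac n{\ell_n}+1\Big)\Big(\Pr\big(\omega(V_n;[0,2\ell_n/n])>x\big)+\kappa(\ell_n)\Big).
\]

\begin{lemma}\label{l:split}
For $x>0$ and integers $1\le L\le n$,
\[
 \Pr\big(\omega(V_n;[0,L/n])>3x\big)\le e_n(x)+\Pr\big(R(V_n;[0,L/n])>x\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_n$, and abbreviate $\omega(V_n;[i/n,j/n])$ and $R(V_n;[i/n,j/n])$ to $\omega[i,j]$ and $R[i,j]$. For $1\le j\le\ceil{L/\ell}$, let $A_j$ be the event that $j$ is the first index with $R[0,j\ell\wedge L]>x$. Let
\[
 B_j=\{R[(j+1)\ell,L]>x\},\qquad C_j=\{\omega[(j-1)\ell,(j+1)\ell]>x\},
\]
with $B_j=\emptyset$ if $(j+1)\ell\ge L$.

If $\omega[0,L]>3x$, some $A_j$ occurs, by \eqref{e:Rom}. Suppose that neither $B_j$ nor $C_j$ occurs. Move each index in $[0,L]$ to the nearest point of $[(j-1)\ell,(j+1)\ell]$. This preserves order and changes each value of the path by at most $x$. So $\omega[0,L]\le x+2x$, a contradiction. The probability in question is therefore at most
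\[
 \sum_j\big(\Pr(C_j)+\Pr(A_j\cap B_j)\big)\le\sum_j\big(\Pr(C_j)+\kappa(\ell)+\Pr(A_j)\Pr(B_j)\big).
\]
The $A_j$ partition the event $\{R[0,L]>x\}$, and $\Pr(B_j)\le\Pr(R[0,L]>x)$ by stationarity.\qed
\end{proof}

\begin{proof}[Theorem~\ref{t:crit}]
Suppose that $V_n$ converges. Then (i) holds, and $w(V_n,2\ell_n/n)\to0$ in probability by \eqref{e:mod}. Let $\pi_n$ be the probability in (ii) and $k_n=\floor{n/3\ell_n}$. The probability that the oscillation is at most $\eps$ on every window $[3i\ell_n/n,(3i+2)\ell_n/n]$, $0\le i<k_n$, tends to one. It is also at most $(1-\pi_n)^{k_n}+k_n\kappa(\ell_n)$. Hence $k_n\pi_n\to0$, which is (ii).

Conversely, assume (i) and (ii), so that $e_n(x)\to0$ for all $x>0$. Lemma~\ref{l:fidi} gives convergence of the finite-dimensional laws. Put $R_n=R(V_n;[0,1])$. By \eqref{e:Rom} and Lemma~\ref{l:split},
\begin{equation}\label{e:square}
 \Pr(R_n>8x)\le\Pr(\|V_n(1)\|>x)+e_n(x)+\Pr(R_n>x)^2 .
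\end{equation}
Also, directly from \eqref{e:Vn}, for $L\le n$,
\begin{equation}\label{e:rescale}
 R(V_n;[0,L/n])\le\frac{a_L}{a_n}R_L+\frac{L\|b_L-b_n\|}{a_n}.
\end{equation}

\emph{Step 1: $(R_n)$ is tight.} We argue by induction over scales. Fix an integer $K>32^\alpha$ and let $L=\ceil{n/K}$. For large $n$ we have $L<n$, $(K-1)L\le n$ and $a_L/a_n\le1/32$. By Lemma~\ref{l:fidi}, the variables
\[
 \Gamma_n=2\max_{0\le i<K}\|V_n(iL/n)\|+2L\|b_L-b_n\|/a_n
\]
are tight. Covering $[0,1]$ by the $K$ intervals $[iL/n,(i+1)L/n]$ and using \eqref{e:rescale} and stationarity, we get for large $n$
\begin{equation}\label{e:cover}
 \Pr(R_n>x)\le\Pr(\Gamma_n>x/2)+K\Pr(R_L>8x).
\end{equation}

Let $0<\eta\le1/(6K)$. Choose $n_0$ so that, for $n\ge n_0$, we have $L<n$, \eqref{e:cover} holds and $e_L(1)\le\eta^2$. Then choose $x\ge1$ so large that
\begin{itemize}
\item $\Pr(R_n>x)\le\eta$ for $n<n_0$,
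\item $\Pr(\Gamma_n>x/2)\le\eta/2$ for $n\ge n_0$,
\item $\Pr(\|V_n(1)\|>x)\le\eta^2$ for all $n$.
\end{itemize}
If $n\ge n_0$ and $\Pr(R_L>x)\le\eta$, then \eqref{e:cover} and \eqref{e:square} give
\[
 \Pr(R_n>x)\le\eta/2+3K\eta^2\le\eta .
\]
By induction, $\Pr(R_n>x)\le\eta$ for all $n$.

\emph{Step 2: a tail bound.} Let $\rho(x)=\limsup_n\Pr(R_n>x)$. Since $\zeta$ is stable, \eqref{e:square} gives $\rho(8x)\le Cx^{-\alpha}+\rho(x)^2$ for $x\ge1$. By Step 1 there is $x_0\ge1$ with $\rho(x_0)\le8^{-\alpha}/2$. The numbers $t_j=8^{j\alpha}\rho(8^jx_0)$ then satisfy $t_{j+1}\le C+t_j/2$, so they are bounded. Hence $\rho(x)=O(x^{-\alpha})$.

\emph{Step 3: the oscillations.} Fix $\eps>0$, take $\delta\in(0,1)$ so small that $\|\beta(\delta)\|<\eps/2$, and let $L=\ceil{\delta n}$. By \eqref{e:rescale}, \eqref{e:beta} and Step 2,
\[
 \limsup_n\Pr\big(R(V_n;[0,L/n])>\eps\big)\le\rho(\eps\delta^{-1/\alpha}/4)\le C_\eps\delta .
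\]
With stationarity, this proves \eqref{e:ends}. For large $n$, every subinterval of $[0,1]$ of length $\delta/4$ lies in one of at most $3/\delta$ windows of length $L/n$ starting at multiples of $\floor{L/2}/n$. Lemma~\ref{l:split} now gives
\[
 \limsup_n\Pr\big(w(V_n,\delta/4)>3\eps\big)\le(3/\delta)(C_\eps\delta)^2 .
\]
The right side tends to zero with $\delta$, so \eqref{e:mod} holds.\qed
\end{proof}

\begin{proof}[Corollary~\ref{c:pos}]
The coordinates of $S_k$ are nondecreasing in $k$. The $WM_1$ oscillation in (ii) is therefore at most $4\ell_n\|b_n\|/a_n$, which tends to zero. This proves the first assertion.

Let $a_n$ be of order $n^{1/\alpha}$ and suppose that $V_n(1)$ converges. By \eqref{e:beta}, $\|b_n-b_{\ceil{n/2}}\|\le Cn^{1/\alpha-1}$. Iterating gives $\|b_n\|=O(a_n/\tau_n)$, where $\tau_n$ equals $n$, $n/\log n$ and $n^{1/\alpha}$ in the three cases respectively. The assumed rates imply $(n/\tau_n)\kappa(\ceil{\eps\tau_n})\to0$ for every $\eps>0$. So we can take $\ell_n=\ceil{\eps_n\tau_n}$ with $\eps_n\to0$ slowly enough.\qed
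\end{proof}

\section{Three examples}

\begin{example}(Drift conditions and stochastic recurrence equations).
Let $(X_n)$ be jointly regularly varying with index $\alpha\in(0,2)$, with $\kappa(n)$ decaying geometrically. Suppose that, for some $s\in(0,\alpha)$ and $\varrho\in(0,1)$,
\begin{equation}\label{e:drift}
 \E(\|X_j\|^s\mid X_0)\le C(\varrho^j\|X_0\|^s+1),\qquad j\ge1 .
\end{equation}
Fix $u>0$ and let $y=ua_n$. By Markov's inequality and Karamata's theorem,
\[
 \Pr\big(\|X_j\|>y\ \big|\ \|X_0\|>y\big)\le C\varrho^j+Cy^{-s}.
\]
By mixing, the same probability is at most $C/n+Cn\kappa(j)$. Use the first bound for $j\le C_1\log n$, with $C_1$ large, and the second for larger $j$. Uniformly in $1\le m\le r\le n$, we obtain
\[
 \sum_{j=m}^r\Pr\big(\|X_j\|>y\ \big|\ \|X_0\|>y\big)\le C\varrho^m+Cr/n+o(1).
\]
Negative lags give the same terms, by stationarity. Thus \eqref{e:AC} holds for every $r_n=o(n)$, and \eqref{e:pairs} holds. Conditions~\ref{c:dep} and~\ref{c:M} follow, and Theorem~\ref{t:main} applies for all $\alpha\in(0,2)$.

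In particular, let $X_t=A_tX_{t-1}+B_t$, where the pairs $(A_t,B_t)$ are i.i.d., have a finite moment of some positive order, and the top Lyapunov exponent is negative. For small $s\le1$ one has $\E\|A_j\cdots A_1\|^s\le C\varrho^j$ with $\varrho<1$, and \eqref{e:drift} follows by iterating the equation. Assume, as in \cite{BK}, that the stationary solution is jointly regularly varying with index $\alpha\in(0,2)$ and geometrically strongly mixing; see \cite{BDM02} for sufficient conditions. If the coefficients are nonnegative, then $V_n$ converges in the weak $M_1$ topology. The additional hypothesis made in \cite{BK} for $\alpha\ge1$ is thus not needed. Since $Y_1=A_1Y_0$ with $A_1$ independent of $Y_0$ (see \cite{BS09}), convergence in the strong $M_1$ topology fails unless $A_1Y_0$ is a.s.\ a nonnegative multiple of $Y_0$.
\end{example}

In the remaining examples $d=1$, $\alpha\in[1,2)$ and $a_n=n^{1/\alpha}$. The variables $\xi_t$ are i.i.d.\ with $\Pr(\xi_t>x)=x^{-\alpha}$ for $x\ge1$. Their partial sum process $W_n$, centered as in \eqref{e:ab}, converges in the $J_1$ topology to an $\alpha$--stable L\'evy process $W$; see \cite{Sk57}.

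\begin{example}\label{x:dust}(Rare runs of small values).
We prove Theorem~\ref{t:sharp}. It suffices to treat two cases:
\begin{itemize}
\item[(A)] $p=\alpha$, with $(\eps_n)$ an arbitrary positive nonincreasing sequence;
\item[(B)] $p>\alpha>1$ and $\gamma=(\alpha-1)p/(p-1)$, with $\eps_n=n^{-\gamma}$.
\end{itemize}
We add to $(\xi_t)$ runs of length $L_k$ and total mass $a_{n_k}$, which start at rate $1/n_k$. Their heights $h_k(i)$, $1\le i\le L_k$, are
\[
 \begin{array}{lll}
 \text{(A)}&L_k=2^{k^2},&h_k(i)=a_{n_k}/(i\Lambda_k),\quad\Lambda_k=\sum_{j=1}^{L_k}1/j,\\[3pt]
 \text{(B)}&L_k=\floor{n_k^{1/(1+\gamma)}},&h_k(i)=H_k:=a_{n_k}/L_k .
 \end{array}
\]
In (B) we have $1+\gamma>\alpha$, so in both cases $L_k/a_{n_k}$ is small when $n_k$ is large. Since also $\alpha<2$, we can choose the integers $n_k$ recursively, increasing so fast that
\begin{equation}\label{e:sparse}
 \frac{L_ka_{n_{k-1}}}{a_{n_k}}\to0,\qquad\frac{n_kL_{k-1}a_{n_{k-1}}^2}{a_{n_k}^2}\to0,\qquad n_k\sum_{j>k}\frac{L_j}{n_j}\to0 .
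\end{equation}
In (A) we also require $L_k^{\alpha+1}/n_k\le2^{-k}$ and $L_k/n_k\le2^{-k}\eps_{L_k}$. In (B) we also require $L_{k+1}\ge2L_k$ and $H_{k+1}\ge2H_k$.

Let $I_{k,s}$ be independent Bernoulli variables with mean $1/n_k$, independent of $(\xi_t)$. We say that a run of level $k$ starts at $s$ if $I_{k,s}=1$. Put
\[
 D_t^{(k)}=\max_{1\le i\le L_k}I_{k,t-i+1}h_k(i),\qquad D_t=\sup_kD_t^{(k)},\qquad X_t=\xi_t+D_t .
\]
As $\sum_kL_k/n_k<\infty$, the variable $D_t$ is a.s.\ finite.

\emph{Mixing.} Delete all runs that start at times $s\le0$. The modified sequence, from time $n\ge1$ on, is independent of $(X_t)_{t\le0}$. It agrees with $(X_t)_{t\ge n}$ unless a deleted run reaches time $n$. Hence
\[
 \kappa(n)\le2\sum_{k:\,L_k>n}L_k/n_k ,
\]
which tends to zero and is $O(\eps_n)$ in both cases.

\emph{Tails and moments.} Let $Q_n'=\#\{1\le i\le n:D_i>a_n/2\}$. We claim that
\begin{equation}\label{e:claim}
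 \Pr(D_0>y)=o(y^{-\alpha}),\qquad\sup_n\|Q_n'\|_p<\infty .
\end{equation}
In (B), the value of $\gamma$ makes $L_k/n_k$ of order $H_k^{-\alpha p}$. Hence
\[
 \Pr(D_0>y)\le\sum_{k:\,H_k>y}L_k/n_k\le Cy^{-\alpha p},
\]
and $\E(Q_n')^p\le n^p\Pr(D_0>a_n/2)\le C$.

In (A), let $m_k(y)$ be the number of $i$ with $h_k(i)>y$. This is an integer not exceeding $a_{n_k}/(y\Lambda_k)$, so
\[
 m_k(y)\le m_k(y)^\alpha\le n_k(y\Lambda_k)^{-\alpha}.
\]
Thus $y^\alpha\Pr(D_0^{(k)}>y)\le\Lambda_k^{-\alpha}$, and for each $k$ the left side vanishes for large $y$. Since $\sum_k\Lambda_k^{-1}<\infty$, the first claim follows by dominated convergence.

For the second claim in (A), let $Q_{n,k}$ count the $i\le n$ with $D_i^{(k)}>a_n/2$. If $n\le L_k$, then $\E Q_{n,k}^\alpha\le n^\alpha L_k/n_k\le2^{-k}$. If $n>L_k$, then $Q_{n,k}\le m_k(a_n/2)\,T$, where $T$ is binomial with parameters $2n$ and $1/n_k$. The first factor vanishes unless $n<4n_k$, and in that case $\E T^\alpha\le\E T^2\le Cn/n_k$. So $\E Q_{n,k}^\alpha\le C\Lambda_k^{-\alpha}$. Minkowski's inequality, summed over $k$, completes the proof of \eqref{e:claim}.

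By \eqref{e:claim}, $(X_t)$ is jointly regularly varying with the same tail process as $(\xi_t)$, and $n\Pr(X_0>a_n)\to1$. Also $Q_n$ is at most $Q_n'$ plus a binomial variable with bounded mean, so \eqref{e:M} holds. For $y=ua_n$ and any $r_n=o(n)$,
\[
 \Pr\Big(X_0>y,\max_{1\le|i|\le r_n}X_i>y\Big)\le\Pr(D_0>y/2)+2r_n\Pr(\xi_0>y/2)\Pr(X_0>y),
\]
which is $o(1/n)$. Together with strong mixing, this gives Condition~\ref{c:dep}.

\emph{Failure of convergence.} Let $P_k=\sum_{s=1}^{n_k}I_{k,s}$ and $D_t'=\max_{j<k}D_t^{(j)}$. With probability tending to one, no run of level greater than $k$ meets $[1,n_k]$, and the runs of level $k$ that meet this interval are disjoint and contained in it. On this event,
\[
 \Big|\sum_{t=1}^{n_k}D_t-\sum_{t=1}^{n_k}D_t'-P_ka_{n_k}\Big|\le P_kL_ka_{n_{k-1}} .
\]
The sequence $(D_t')$ is $L_{k-1}$--dependent and bounded by $a_{n_{k-1}}$. By \eqref{e:sparse}, its sum over $[1,n_k]$ has variance $o(a_{n_k}^2)$. Hence, for suitable constants $c_k$,
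\[
 (S_{n_k}-c_k)/a_{n_k}\dto W(1)+P,
\]
where $P$ is a Poisson variable with mean one, independent of $W$. The L\'evy measure of this limit has an atom, so no translate of it is stable. By Lemma~\ref{l:fidi}, $V_n(1)$ cannot converge for any choice of $(b_n)$.\qed
\end{example}

\begin{example}\label{x:delay}(Delayed payments).
We construct a nonnegative sequence for which $V_n(1)$ converges and $V_n$ does not converge in the $M_1$ topology, although $\kappa(n)=O(n^{1-\alpha})$ if $\alpha>1$ and $\kappa(n)=O(1/\log n)$ if $\alpha=1$.

Let $b_n=\E\xi_11_{\{\xi_1\le a_n\}}$ and $L_k=\ceil{a_{n_k}/b_{n_k}}$. Thus $L_k$ is of order $n_k^{1/\alpha}$ if $\alpha>1$, and of order $n_k/\log n_k$ if $\alpha=1$. Choose $(n_k)$ increasing so fast that $L_k$ is strictly increasing and $L_k/n_k$ starts below $1/2$ and at least halves at each step. Let $(h_t)$ be i.i.d.\ and independent of $(\xi_t)$, with $h_t=L_k$ with probability $1/n_k$ and $h_t=0$ otherwise. Then $\E h_0<\infty$, so
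\[
 \sigma_s=\max_{r\le s}(r+h_r)\ge s
\]
is finite and tends to $-\infty$ as $s\to-\infty$. We pay the claim $\xi_s$ at time $\sigma_s$. The payment at time $t$ and the amount then outstanding are the finite sums
\[
 X_t=\sum_{s:\,\sigma_s=t}\xi_s,\qquad f_t=\sum_{s\le t:\,\sigma_s>t}\xi_s .
\]
Both sequences are stationary, and $X_t=\xi_t+f_{t-1}-f_t$. Hence
\[
 V_n(t)=W_n(t)+(f_0-f_{\floor{nt}})/a_n ,
\]
and $V_n(1)\dto W(1)$. On the event $\{\sigma_0<n\}$, the sequence $(X_t)_{t\ge n}$ agrees with the one built from $(h_r,\xi_r)_{r\ge1}$ alone. So
\[
 \kappa(n)\le2\Pr(\sigma_0\ge n)\le2\E h_01_{\{h_0\ge n\}}\le4L_k/n_k ,
\]
where $k$ is the first index with $L_k\ge n$. This gives the stated rates.

Now take $n=n_k$. With probability tending to $1-e^{-1/2}$, there is a first $r\in[1,n/2]$ with $h_r=L_k$. Put $\tau=r+L_k-1$. Since $r$ is independent of $(\xi_t)$ and $W_n(L_k/n)\to0$ in probability,
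\[
 f_\tau\ge\xi_r+\dots+\xi_\tau=L_kb_n+o_P(a_n)=a_n(1+o_P(1)).
\]
Fix an integer $K$, and let $I$ be a cell of the grid $\{i/K\}$ that contains $\tau/n$. At all grid points $t$ we have $f_{\floor{nt}}=o_P(a_n)$. Because $I$ is independent of $W_n$, the range of $W_n$ on $I$ is at most $1/4$ with conditional probability at least $1-\eta_K-o(1)$, where $\eta_K\to0$ as $K\to\infty$. Thus, with probability at least $(1-e^{-1/2})(1-\eta_K)-o(1)$, the value $V_n(\tau/n)$ lies more than $1/2$ below the values of $V_n$ at both ends of $I$. So \eqref{e:mod} fails, and the rates in Corollary~\ref{c:pos} are optimal for every $\alpha\in[1,2)$.
\end{example}

\end{document}
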